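# Weighted Matching-Mimicking Networks Require Unbounded Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weighted matching-mimicking network replaces a graph with $k$ terminals by another graph that has the same minimum perfect-matching weight, up to a common additive constant, after the deletion of any set of terminals. Eppstein and Vazirani constructed such networks of constant size for $k\le 3$ and asked whether networks of bounded size exist for every $k$. We show that they do not. For one fixed $k$, there are arbitrarily large bipartite $n$-vertex graphs of maximum degree three for which every mimicking network has $\Omega(n)$ vertices. This holds even if the replacement may be nonbipartite and may use arbitrary real weights. We obtain the same lower bound for minimum-cost flow with unit capacities.

## 1 Introduction

At the end of their work on parallel matching algorithms, Eppstein and Vazirani [2] ask: "Do weighted matching-mimicking networks exist for arbitrary numbers of terminals?" The question concerns a basic form of data reduction. If a subgraph is attached to the rest of a graph at only a few vertices, then one would like to exchange it for a small gadget that behaves identically in every context.

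Formally, let $G$ be a graph with real edge weights and a set $T$ of *terminals*. For $I\subseteq T$, let $\mu_G(I)$ be the minimum weight of a perfect matching in $G-I$, or $\infty$ if there is none. A weighted graph $H$ with $T\subseteq V(H)$ *mimics* $G$ if $\mu_H=\mu_G+c$ for some constant $c$.

> **Question** [2, 9]. Is there a function $g$ such that every weighted graph with $k$ terminals is mimicked by a graph with at most $g(k)$ vertices?

**Related work.** Mimicking networks go back to Hagerup et al. [4], who showed that $2^{2^k}$ vertices suffice to preserve all terminal cuts. Eppstein and Vazirani [2] introduced the matching version. They proved that bounded size suffices without weights, and they handled weights for at most three terminals.

Without weights, $O(k^3)$ vertices suffice for bipartite graphs by the cut-covering lemma of Kratsch and Wahlström [6]. This was noted by Wahlström [9], who also repeated the weighted question. Recently, He et al. [5] obtained $O(k^38^k)$ vertices for general unweighted graphs.

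The closest negative result we know of is due to Krauthgamer and Mosenzon [7]: exact sparsifiers for *multicommodity* flow require unbounded size. There, a whole polytope of demands has to be preserved, whereas $\mu_G$ is a list of only $2^k$ numbers.

**Our contributions.** We answer the question in the negative.

**Theorem 1.1.** *There is a constant $k$ such that, for every $N$, some bipartite graph of maximum degree three with $k$ terminals, $O(N)$ vertices, and nonnegative integer weights of $O(N)$ bits is not mimicked by any graph with fewer than $N$ vertices.*

Since every graph mimics itself, the bound is optimal up to a constant factor. Our constant $k$ is enormous, and we do not try to optimize it.

The proof works with minimum-cost flows. We build a network from a fixed number of long shortest paths, called lanes, which cross each other periodically. Every equivalent network contains corresponding lanes. Old crossings create a shortcut that is slightly too cheap to be consistent with the terminal values, so a particular lane has to block it. The blocking is a new crossing, which creates the next shortcut. A fixed number of terminals thereby forces arbitrarily many crossings.

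**Flows.** A *network* is a digraph with unit capacities, real arc costs, and a set of terminals. Flows are integral. For an integer supply vector $b$ supported on the terminals, $\operatorname{opt}(b)$ is the minimum cost of a flow with supply $b$, or $\infty$ if there is none. Two networks with the same terminals are *equivalent* if their functions $\operatorname{opt}$ differ by a constant.

We use two standard facts [1]. A flow is optimal if and only if it has no negative residual cycle. The difference of two flows decomposes into arc-disjoint residual paths and cycles. Hence, for an optimal flow with supply $b$, the residual distance from a terminal $s$ to a terminal $t$ equals $\operatorname{opt}(b+\mathbf 1_s-\mathbf 1_t)-\operatorname{opt}(b)$. In particular, *equivalent networks have the same residual distances between terminals.*

**Structure of this work.** Section 2 constructs the network. Section 3 proves the lower bound for flows, and Section 4 transfers it to matchings. Section 5 lists open questions.

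## 2 The Network

We first describe a two-way infinite periodic system of lanes. We then cut out a finite part, assign costs, and bound the residual distances between lanes.

### 2.1 Lanes and crossings

Every lane has a *level* in $\{1,2,3\}$. Lanes of level 2 are *middle* lanes, and the others are *outer* lanes. A *crossing* belongs to one middle lane and one outer lane. It is *upper* if the outer lane has level 3, and *lower* otherwise. Upper crossings have kinds $x_0,\dots,x_6$, and lower crossings have kinds $\bar x_0,\dots,\bar x_6$.

Each crossing has an integer *time*. A lane passes through one *cluster* of crossings every 200 time units, as listed in Table 1. The entry $x[\sigma]$ in a cluster at time $\tau$ stands for a crossing of kind $x$ at time $\tau+\sigma$.

| Type | Level | Cluster, in the order of the lane |
|---|---|---|
| $X$ | 3 | $x_2[0],\ x_0[0],\ x_1[0]$ |
| $Y$ | 3 | $x_4[0],\ x_3[0]$ |
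| $Z$ | 3 | $x_6[0],\ x_5[0]$ |
| $W$ | 2 | $x_1[0],\ \bar x_3[-400],\ \bar x_2[-400],\ \bar x_5[-300],\ \bar x_4[-300]$ |
| $U$ | 2 | $\bar x_6[-100],\ x_6[0]$ |

*Table 1: Lane types. Exchanging barred and unbarred kinds gives the types $\bar X,\bar Y,\bar Z$ of level 1 and the type $\bar W$ of level 2.*

All definitions made for upper crossings also apply with bars exchanged. We now specify which lanes cross each other.

Let $\Gamma_0$ be the following multigraph on the nine types. Each kind other than $x_0,\bar x_0$ occurs in exactly two types. Join these two types by five edges of that kind, one for each *phase* in $\mathbb Z_5$. Order the edges at each vertex cyclically, as five clusters with phases $0,\dots,4$.

The *relay* of an $x_6$-edge consists of three edges:

1. its predecessor at $U$, which has kind $\bar x_6$;
2. the predecessor of that edge at $\bar Z$, which has kind $\bar x_5$;
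3. the $x_1$-edge in the same cluster at $W$ as this $\bar x_5$-edge.

The edges $x_1,\dots,x_6$ of one phase form a walk. The relay continues this walk to an $x_1$-edge whose phase is smaller by one. Five repetitions give a closed trail. With bars exchanged, the phase drops by two, and we obtain a second closed trail.

**Lemma 2.1.** *There is a finite covering graph $\Gamma$ of $\Gamma_0$ with girth greater than $1000$ in which the preimage of each of the two trails is a single closed trail.*

*Proof.* We use voltage graphs [3]. Orient the edges of the current graph, give the $j$-th edge the voltage $2^j$, and take the derived cover modulo a prime $q>2^{|E|+1}$. Every closed trail has voltage $\sum\pm2^j\not\equiv0\pmod q$, so its $q$ lifts join up into one closed trail.

A cycle in the cover projects to a non-backtracking closed walk of voltage zero. If its length were at most the old girth, then this walk would be a cycle, which is impossible. Thus the girth increases, and we repeat. ∎

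The edges of $\Gamma$ inherit kinds, phases, and cyclic orders. Number the successive runs $x_1,\dots,x_6$ on the first lifted trail by $0,\dots,m-1$. Number the barred runs on the second trail in the same way. For $n\in\mathbb Z$ and $1\le i\le6$, the crossing $x_i^n$ is the pair consisting of the $x_i$-edge numbered $n\bmod m$ and the time $\lfloor n/m\rfloor$. Its *rank* is $6n+i$.

For every $P\in V(\Gamma)$ and $j\in\{0,\dots,999\}$ we create a lane. For each $a\in\mathbb Z$, it has a cluster at time $j+200a$, formed from the edges at $P$ of phase $a\bmod5$. We make one exception to Table 1: the $x_1$-edge numbered $0$ has offset $1$ at its $W$-end, and likewise with bars exchanged. Every crossing then lies on exactly two lanes.

Finally, insert a *helper* crossing $x_0^n$ between $x_2^n$ and $x_1^n$ on their $X$-lane. For each residue of $n$ modulo $1000m$, a new middle lane passes through the corresponding helpers in increasing order.

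**Observation 2.2.** *The system has the following properties.*

1. *It is invariant under translation by one* period *of $1000$ time units. The* lane graph*, which has one vertex per lane and one edge per translation class of crossings, has girth greater than $1000$. Indeed, it is a cover of $\Gamma$ with the helper lanes attached as leaves.*
2. *For $i\ge2$, the crossing $x_i^n$ precedes $x_{i-1}^n$ on a common lane, with at most a helper between them.*
3. *The relay of $x_6^{n-1}$, followed along the lanes, ends with $x_1^n$. The exceptional offset ensures this when $m$ divides $n$.*

The *host* of $x_i^n$ is the lane in (2) if $i\ge2$, and its $W$-lane if $i=1$. Its other lane is its *blocker*. Its *marker* is the last upper crossing before it on its host. By Table 1, the marker is not a helper and is at least 100 time units older.

### 2.2 Costs

Each crossing is realized by one arc, its *rung*. The lane of lower level traverses the rung forwards, and the other lane traverses it backwards. Consecutive rungs of a lane are joined by an arc in the direction of the lane, called a *segment*.

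We give the ends of all rungs *nominal coordinates* $(u,\bar u)$. For upper crossings at time $t$ they are listed in Table 2. For lower crossings, exchange $u$ and $\bar u$.

| Kind | $x_0$ | $x_1$ | $x_2$ | $x_3$ | $x_4$ | $x_5$ | $x_6$ |
|---|---|---|---|---|---|---|---|
| $u-t$ | $-15$ | $-10$ | $-20$ | $-30$ | $-40$ | $-50$ | $-60$ |
| $\bar u-t$ | $-440,\ 420$ | $-440$ | $420$ | $410$ | $340$ | $330$ | $0$ |

*Table 2: Nominal coordinates. The two ends of a rung agree, except at helpers, where the values are listed in the order of the middle lane.*

The *nominal height* $\hat\eta(z)$ of a crossing $z$ is $u$ if $z$ is upper, and $\bar u$ if $z$ is lower. Define the potentials
$$\pi_1=-\bar u,\qquad \pi_2=0,\qquad \pi_3=u.$$
For a segment of a level-$j$ lane and $\ell\ne j$, its *$\ell$-length* is the nominal increase of $\pi_{\max(j,\ell)}-\pi_{\min(j,\ell)}$ along it.

**Lemma 2.3.** *All $\ell$-lengths are at least $5$.*

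*Proof.* We list the values along one cluster and at the start of the next, relative to the time of the cluster. On middle lanes, both entries of $(u,\bar u)$ have to increase.

- On $W$: $(-10,-440),(10,-430),(20,-420),(30,-350),(40,-340),(190,-240)$. The exceptional offset changes a difference by at most one.
- On $U$: $(-100,-160),(-60,0),(100,40)$.
- A segment of a helper lane runs from $(-15,420)$ to $(985,560)$.

On lanes of level 3, both entries of $(u,u+\bar u)$ have to increase.

- The segments of $X$ run from $(-20,400)$ to $(-15,405)$, from $(-15,-455)$ to $(-10,-450)$, and from there to $(180,800)$.
- On $Y$: $(-40,300),(-30,380),(160,700)$.
- On $Z$: $(-60,-60),(-50,280),(140,340)$.

The remaining types are symmetric. ∎

**The finite network.** Fix $N\ge1$, and put $t^*=1000(N+1)$ and $R=mt^*$. *Keep* the crossings with $0\le n\le R$, except for $x_6^R$ and $\bar x_6^R$. Remove $x_5^R$ from its $Z$-lane and give it to a new level-3 lane that has no other crossing. Do the same for $\bar x_5^R$ at level 1. The two new lanes are the *stoppers*.

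Restrict each lane to the stretch from its first to its last kept crossing. Extend it by two arcs, one from a new source terminal and one to a new sink terminal. On an outer lane, every crossing in this stretch is kept. On a middle lane, the rung of a crossing that is not kept becomes a forward arc of that lane alone.

Put $\varepsilon=10^{-5}/(R+1)$. For kept crossings and $i\ge1$, define
$$\delta(x_i^n)=-\varepsilon\,4^{\,6n+i-(6R+6)},\qquad \delta(x_0^n)=\delta(x_1^n).$$
For crossings that are not kept, put $\delta=0$. Add $\delta(z)$ to the height coordinate at both ends of the rung of $z$. From now on, potentials use these perturbed coordinates, while $\ell$-lengths and $\hat\eta$ remain nominal. All potentials are zero at the sources and sinks of lanes.

A step of a level-$\ell$ lane from $v$ to $w$ costs $\pi_\ell(w)-\pi_\ell(v)$. Every rung thus gets cost zero from each of its lanes.

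Lastly, call a kept non-helper crossing *initial* if its time is less than 1000. Subdivide its rung into three arcs of cost zero, giving the new vertices the coordinates of the rung. The central arc is a *glue arc*, and its two ends become terminals.

This completes the network $\mathcal G$. Let $\mathcal G^\circ$ be $\mathcal G$ without the glue arcs. Both networks have $O(N)$ vertices, and their number $k$ of terminals does not depend on $N$.

A *state* $(\ell,S)$ consists of a level $\ell$ and a set $S$ of lanes of that level. Its flow sends one unit along every lane of level less than $\ell$ and along every lane in $S$. Opposite units on a rung cancel, so this flow is feasible. Its cost is zero.

**Lemma 2.4.** *In every state, all residual cycles have positive cost, so the flow of the state is the unique optimum for its supply. A residual path between terminals of level-$\ell$ lanes has nonnegative cost. The cost is positive if the lanes are distinct.*

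*Proof.* Reduce the costs by $\pi_\ell$. Arcs of level-$\ell$ lanes get reduced cost zero. Any other segment is residual backwards if its level is less than $\ell$, and forwards otherwise. Its reduced cost differs from its $\ell$-length by at most $\varepsilon$.

Rungs have reduced cost zero, with two exceptions: upper helpers if $\ell=1$, and lower helpers if $\ell=3$. These have reduced cost $860$. Terminal arcs of lanes of other levels lie on none of the paths and cycles in question. Finally, every cycle, and every path between distinct level-$\ell$ lanes, contains a segment of another level. ∎

### 2.3 Distances between lanes

For level-$\ell$ lanes $A$ and $B$, let $d_S(A,B)$ be the residual distance in state $(\ell,S)$ from $A$ to $B$. Here a path starts at the source of $A$ if $A\notin S$, and at its sink otherwise. It ends at the sink of $B$ if $B\notin S$, and at its source otherwise.

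**Definition 2.5.** A *route* $\rho=(z_1,\dots,z_r)$ is given by a path $P_0,\dots,P_r$ in the lane graph and crossings $z_i$ of $P_{i-1}$ and $P_i$ in the infinite system. We require that $z_{i+1}$ precedes $z_i$ on $P_i$ by less than a period, and that one of the following holds:

- $r=2$, and $P_0$ and $P_2$ have the same level;
- $r=4$, the levels are $3,2,1,2,3$ or $1,2,3,2,1$, and $z_3$ immediately precedes $z_2$ on $P_2$.

The *trace* of $\rho$ consists of the stretches of the lanes $P_i$ between $z_{i+1}$ and $z_i$. The *length* $\lambda(\rho)$ is, respectively,
$$\hat\eta(z_1)-\hat\eta(z_2)\qquad\text{or}\qquad \hat\eta(z_1)+\hat\eta(z_2)-\hat\eta(z_3)-\hat\eta(z_4).\tag{1}$$

Let $\ell$ be the level of $P_0$. Helper lanes are leaves, so they do not occur among $P_1,\dots,P_{r-1}$. By telescoping, $\lambda(\rho)$ is therefore the total $\ell$-length of the segments in the trace.

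The route is *descending* if $P_1$ has level less than $\ell$, and *ascending* otherwise. For a set $D$ of level-$\ell$ lanes, with complement $D^c$ within that level, put
$$\beta_D(\rho)=\begin{cases}d_D(P_0,P_r)&\text{if $\rho$ is descending,}\\ d_{D^c}(P_r,P_0)&\text{if $\rho$ is ascending.}\end{cases}$$
We write $\beta$ for $\beta_\emptyset$. In the ascending case we always read residual walks in reverse. In both cases, a walk then moves backwards along $P_1,\dots,P_{r-1}$ and along the lanes in $D$.

Let $K_\ell$ be the following digraph. Take the infinite system modulo its period, so that every lane becomes a cycle. Contract all rungs and all level-$\ell$ lanes. Give each remaining segment its residual direction and its $\ell$-length.

A residual path between level-$\ell$ lanes other than stoppers projects to a walk in $K_\ell$. By the proof of Lemma 2.4, the cost of the path is at least $1-\varepsilon$ times the length of this walk.

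**Lemma 2.6.** *Let $\lambda(\rho)\le1200$. Apart from the image of the trace, every walk in $K_\ell$ with the same start and end has length at least $\lambda(\rho)+5$. In particular, $\beta_D(\rho)\ge\lambda(\rho)-1200\varepsilon$ for every $D$.*

*Proof.* Consider two paths in $K_\ell$ with the same start and end, each of length less than 1205. By Lemma 2.3, they involve fewer than 1000 lanes, counting the contracted ones. These lanes induce a tree in the lane graph. Directed cycles glued together along a tree contain only one directed path from a given vertex to another, so the two paths coincide.

The image of the trace is such a path. Any other walk thus contains either a path of length at least 1205, or the trace together with a further arc. ∎

Let $z=x_i^n$ with $i\ge1$ and $1\le n<R$. We associate two routes with $z$.

- Its *approach* $\alpha(z)$ is $(x_{i-1}^n,z)$ if $i\ge2$. If $i=1$, it is $x_6^{n-1}$ followed by its relay.
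- Its *window* $\omega(z)$ is obtained from $\alpha(z)$ by replacing $z$ with its marker.

Both routes have length at most 340. Let $D(z)$ consist of the blocker of $z$ and, if $i=5$, the stopper of the same level. The perturbation $\delta$ was chosen to make the next lemma true.

**Lemma 2.7.** *We have $\beta(\alpha(z))\ge\lambda(\alpha(z))$ and $\beta_{D(z)}(\omega(z))>\lambda(\omega(z))$.*

*Proof.* By Lemma 2.6, we only need to consider residual paths that project onto the trace. Such a path follows translates of the segments of the trace. It can change from one translate to another only along a level-$\ell$ lane.

The only level-$\ell$ lanes crossing the interior of the window are the blocker $C$ and, for $i=2$, a helper lane. Since $\delta(x_0^n)=\delta(x_1^n)$, every translate of the segment between these two crossings costs exactly its length. Hence the helper lane does not affect the costs computed below.

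Suppose that the path follows the approach and arrives at a translate $z'$ of $z$. Then $z'$ is kept. This is clear if the host is an outer lane. Otherwise the approach starts at a kept crossing of kind $x_6$, $x_2$, or $x_4$, and the crossing of the next rank is kept as well.

The cost of this part of the path is given by (1) with perturbed heights. At most two terms have a positive sign, and they belong to crossings of smaller rank than $z'$. Hence this part costs at least
$$\lambda(\alpha(z))+|\delta(z')|/2.$$
This proves the first claim.

Now consider the window. The path arrives at the end of the rung of $z'$ where the host leaves the rung and the other lane enters it. That lane belongs to $D(z)$, so the path can move along it only backwards. If it is the stopper, then the path is stuck.

Otherwise, the path returns to the host at a strictly earlier translate $z''$. Its remaining part costs at least $\lambda(\omega(z))-\lambda(\alpha(z))-|\delta(z'')|$. Since $|\delta(z'')|\le|\delta(z')|/4$, the total cost exceeds $\lambda(\omega(z))$. ∎

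## 3 Minimum-Cost Flow

Let $\mathcal H^\circ$ be any network equivalent to $\mathcal G^\circ$, and obtain $\mathcal H$ from it by adding the glue arcs. Then $\mathcal H$ is equivalent to $\mathcal G$, even if the flow values on the glue arcs are prescribed. We first find the lanes in $\mathcal H$ and then force their crossings one by one.

### 3.1 Lanes in an equivalent network

For a vertex $v$ of a lane $P$, let $h_P(v)$ be the cost of $P$ from its source to $v$.

**Lemma 3.1.** *In $\mathcal H$ there are an optimal circulation and, for every lane, a path of cost zero from its source to its sink, again called a lane, with the following properties.*

1. *For every state, adding the paths of its lanes to the circulation gives an optimal flow. The level-$\ell$ lanes are vertex-disjoint residual paths in state $(\ell,\emptyset)$.*
2. *Every lane traverses the same glue arcs as in $\mathcal G$, in the same order, and with the same values of $h_P$ at their ends.*

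*Proof.* Start with any optimal circulation and proceed level by level. Subtract the flow for $(\ell,\emptyset)$ from an optimal flow for the supply of all lanes up to level $\ell$. The difference has cost zero. It decomposes into residual cycles and residual paths from level-$\ell$ sources to level-$\ell$ sinks.

By Lemma 2.4 and equivalence, every path joins the two terminals of one lane, and all paths and cycles have cost zero. Discard the cycles. Adding any subset of the paths gives a feasible flow of optimal cost. If two paths $A\ne B$ had a common vertex, then exchanging their tails would give $d_\emptyset(A,B)+d_\emptyset(B,A)\le0$, a contradiction. This proves (1).

The optimal flow of a state is unique in $\mathcal G$, so every optimal flow in $\mathcal H$ agrees with it on the glue arcs. Comparing the states $(\ell,\emptyset)$ and $(\ell,\{P\})$ shows that $P$ uses the same glue arcs in both networks. Lanes are shortest residual paths, so the values of $h_P$ at terminals are distances between terminals and therefore agree. If two terminals occurred on $P$ in opposite orders in the two networks, then $\mathcal G$ would contain a closed residual walk of cost at most zero, contrary to Lemma 2.4. ∎

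A *meeting* is a vertex $v$ together with two lanes $P,P'$ through it, where $P'$ is one level above $P$. Its *height* is $\eta(v)=h_{P'}(v)-h_P(v)$. In $\mathcal G$, the vertices of a kept crossing $z$ have height $\hat\eta(z)+\delta(z)$.

A *probe* is the counterpart of a route in $\mathcal H$. It consists of lanes $P_0,\dots,P_r$ with levels as in Definition 2.5, and meetings $v_i$ of $P_{i-1}$ and $P_i$, such that $v_{i+1}$ precedes or equals $v_i$ on $P_i$. We allow $P_0=P_r$. If $r=4$, then we require that no middle lane uses an arc of $P_2$ between $v_3$ and $v_2$. Its trace and $\beta_D$ are defined as for routes. Its length is given by (1) with the heights $\eta(v_i)$.

**Lemma 3.2.** *A probe whose trace avoids the lanes in $D$ has length at least $\beta_D$. In particular, heights are nondecreasing along a lane among its meetings with lanes of one fixed level.*

*Proof.* Consider a descending probe in state $(\ell,D)$. Each arc of the trace is residual backwards, because no lane of higher level in this state uses it. For an ascending probe in state $(\ell,D^c)$, each arc is residual forwards, because no lane of lower level that is missing from the state uses it.

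Extend the trace along $P_0$ and $P_r$ to their terminals. Since lanes have cost zero, the cost of the resulting residual walk telescopes to the length of the probe. This proves the first claim. The second is the case $r=2$ and $D=\emptyset$, because $\beta\ge0$. ∎

If such a walk meets another level-$\ell$ lane $C$ in a vertex $v$, then we can *split* it at $v$. This gives one walk ending along $C$ and one walk starting along $C$. Their costs add up to the cost of the original walk.

### 3.2 Forcing crossings

We *realize* the kept non-helper crossings in order of rank. To realize $z$ means to choose a meeting $v(z)$ of its two lanes in $\mathcal H$. Writing $e(z)=\eta(v(z))-\hat\eta(z)$, we maintain three invariants.

- **(I1)** $-1200\varepsilon\cdot\operatorname{rank}(z)\le e(z)\le0$. In particular, $|e(z)|\le0.1$.
- **(I2)** The error $e$ is nonincreasing in the rank among upper crossings, and also among lower crossings.
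- **(I3)** Suppose that $z$ has kind $x_1$ and that the $\bar x_2$-crossing $y$ in its $W$-cluster is kept. Then $v(z)$ precedes $v(y)$ on that lane. The same holds with bars exchanged.

By Lemma 3.1(2), the tails of the glue arcs realize all initial crossings, with $e=\delta$. Helpers will never be realized. Their only purpose was to make Lemma 2.3 hold.

**Lemma 3.3.** *Let $y$ and $y'$ be realized crossings such that $y$ immediately precedes $y'$ on an outer lane $P$. Let $M$ and $M'$ be their middle lanes. Then $P$ has a meeting $v^-$ with $M$ and a later meeting $v^+$ with $M'$ such that:*

- *no middle lane uses an arc of $P$ between $v^-$ and $v^+$;*
- *$\eta(v(y))\le\eta(v^-)$ and $\eta(v^+)\le\eta(v(y'))$;*
- *$\eta(v^-)$ and $\eta(v^+)$ are within $0.2$ of $\hat\eta(y)$ and $\hat\eta(y')$, respectively.*

*Proof.* Let $\lambda$ be the length of the route $(y',y)$. By their heights, $v(y)$ precedes $v(y')$ on $P$. The probe between them has length at most $\lambda+0.1$.

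Suppose that a third middle lane meets its trace, and split there. By equivalence, $\mathcal G$ has two residual paths of total cost at most $\lambda+0.1$ whose images form a walk in $K_2$ through that lane. But the trace of the route is a single arc, so this contradicts Lemma 2.6.

Let $v^-$ be the last vertex of $M$ on the trace, and let $v^+$ be the first vertex of $M'$ after it. The first two claims follow. Lemmas 2.6 and 3.2 give $\eta(v^+)-\eta(v^-)\ge\lambda-1200\varepsilon$, which implies the third. ∎

We call $(v^-,v^+)$ the *clean pair* of $(y,y')$.

**Lemma 3.4.** *All kept non-helper crossings of time at most $t^*-100$ can be realized.*

*Proof.* Let $z$ be such a crossing that is not initial, and assume that all kept non-helper crossings of smaller rank are realized. By symmetry, let $z=x_i^n$. Let $C$ be its blocker and $y$ its marker. Every crossing whose realization we use below has nonnegative time and smaller rank than $z$.

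**Case 1: $i\ge2$.** Put $z_1=x_{i-1}^n$. By their heights, $v(y)$ precedes $v(z_1)$ on the host. By (I2), the probe $(v(z_1),v(y))$ has length
$$\lambda(\omega(z))+e(z_1)-e(y)\le\lambda(\omega(z)).$$
By Lemmas 2.7 and 3.2, some lane in $D(z)$ meets its trace in a vertex $v$.

Suppose that this lane is the stopper. In state $(3,\emptyset)$, follow the stopper from its source to $v$, and then follow the host backwards to its source. This walk costs $\eta(v)\le\eta(v(z_1))\le t^*-100$. In $\mathcal G$, every residual path between these two terminals starts with an arc of cost at least $t^*-51$. All its other arcs have nonnegative cost, by the proof of Lemma 2.4 for $\pi_2=0$. This is a contradiction.

Hence $v$ lies on $C$, and we put $v(z)=v$. Lemma 2.7 applied to the probe $(v(z_1),v)$ gives $e(z)\le e(z_1)$. Lemma 2.6 applied to the probe $(v,v(y))$ gives $e(z)\ge e(y)-1200\varepsilon$. The invariants are preserved.

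**Case 2: $i=1$.** Write $\alpha(z)=(z_1,z_2,z_3,z)$, and let $t$ be the time of $z_1=x_6^{n-1}$. Then $z_2$ has kind $\bar x_6$ and time $t-100$, and $z_3$ has kind $\bar x_5$ and time $t-300$. Denote the first four lanes of this route by their types $Z,U,\bar Z,W$.

Let $z_0$ be the predecessor of $z_1$ on $Z$. It has kind $x_5$ and time $t-200$. Let $(p^-,p^+)$ and $(q^-,q^+)$ be the clean pairs of $(z_0,z_1)$ and $(z_3,z_2)$.

*Step 1: $q^+$ precedes $p^+$ on $U$.* On its middle lane, $z_0$ lies in the cluster at time $t+100$. Let $a$ be the $\bar x_1$-crossing of the preceding cluster. It has time $t-100$ or $t-99$. By (I3) and the monotonicity of heights, $v(a)$ precedes $p^-$.

If the claim failed, then $(q^+,p^+,p^-,v(a))$ would be an ascending probe of length at most
$$(t-160)+(t-60)-(t-250)-(t-110)+1=141.$$
In the infinite system, however, $z_2$ precedes $z_1$ on $U$. A route through the same lanes is therefore $(z_2',z_1,z_0,a)$, where $z_2'$ is the next translate of $z_2$. Its length is 1139 or 1140. This contradicts Lemmas 2.6 and 3.2.

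*Step 2: $C$ meets the window.* By (I3) and the monotonicity of heights, $v(y)$ precedes $q^-$ on $W$. Hence $(p^+,q^+,q^-,v(y))$ is a descending probe. By Lemma 3.3 and (I2), its length is at most
$$\lambda(\omega(z))+\big(e(z_1)-e(y)\big)+\big(e(z_2)-e(z_3)\big)\le\lambda(\omega(z)).$$
By Lemmas 2.7 and 3.2, the lane $C$ meets its trace in a vertex $v$.

We now work in state $(3,\emptyset)$. Let $Q$ be the residual walk that follows $Z$ from its source to $p^+$, follows the trace, and continues backwards along $W$ to its source. Fix an occurrence of $v$ on the trace. Let $\kappa$ be the cost of following $Q$ to $v$ and then $C$ to its sink. Lemma 2.7 gives
$$\kappa\ge\hat\eta(z_1)+\hat\eta(z_2)-\hat\eta(z_3)-\hat\eta(z).\tag{2}$$

*Step 3: $v$ lies on $W$.* Let $b$ be the successor of $z$ on $W$, which has kind $\bar x_3$. Let $b'$ be the predecessor of $b$ on its outer lane, which has kind $\bar x_4$. Let $(r^-,r^+)$ be the clean pair of $(b',b)$. By their heights, $r^+$ precedes $q^-$ on $W$, so $r^+$ lies on the final part of $Q$.

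Let $c$ be the $x_1$-crossing in the middle-lane cluster of $b'$. It has time $t-100$ or $t-99$. As before, $v(c)$ precedes $r^-$.

Suppose that $Q$ reaches $v$ no later than $r^+$. Follow $Q$ to $r^+$, go backwards along the outer lane to $r^-$, go backwards along the middle lane to $v(c)$, and end along the outer lane of $c$. This residual walk costs
$$\eta(p^+)+\eta(q^+)-\eta(q^-)+\eta(r^+)-\eta(r^-)-\eta(v(c)).$$
Split it at $v$. By (2), the part starting along $C$ costs at most
$$\hat\eta(z)+\hat\eta(b)-\hat\eta(b')-\hat\eta(c)+2\le113.$$
However, the same two end lanes are joined by the route $(z',b,b',c)$, where $z'$ is the next translate of $z$. Its length lies between 1109 and 1111. This contradicts Lemma 2.6.

Thus $v$ lies on $W$ and precedes $r^+$. Put $v(z)=v$. By their heights, $r^+$ precedes the realization of the $\bar x_2$-crossing in this cluster, which gives (I3). Moreover, $\kappa=\eta(p^+)+\eta(q^+)-\eta(q^-)-\eta(v)$, so (2) yields
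$$e(z)\le e(z_1)+e(z_2)-e(z_3)\le e(z_1).$$
Finally, the probe $(v,v(y))$ gives $e(z)\ge e(y)-1200\varepsilon$. Hence (I1) and (I2) hold as well. ∎

**Theorem 3.5.** *The unit-capacity network $\mathcal G^\circ$ has a constant number of terminals and $O(N)$ vertices. Every equivalent network has at least $N$ vertices.*

*Proof.* By Lemma 3.4, at least $N$ translates of $x_1^0$ are realized. They are meetings of the same two lanes, and their heights are pairwise different. Hence they are distinct vertices. ∎

## 4 Minimum-Weight Perfect Matching

Every terminal of $\mathcal G^\circ$ is incident with exactly one arc. Call it a *source* or a *sink* according to the direction of this arc. A feasible supply vector is then described by its set $I$ of active terminals, and $I$ contains equally many sources and sinks. We write $\operatorname{opt}(I)$ for the corresponding optimum.

The translation from flows to bipartite matchings is standard. For the converse, we also have to deal with nonbipartite replacements.

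**Lemma 4.1.** *There is a bipartite graph $G$ of maximum degree three with $O(N)$ vertices such that $\mu_G(I)=\operatorname{opt}(I)+c$ for a constant $c$ and all $I$.*

*Proof.* For every arc $a$ of $\mathcal G^\circ$, create vertices $a^-$ and $a^+$ and join them by an edge of weight $-\operatorname{cost}(a)$. Whenever $a$ enters a vertex that $b$ leaves, add an edge $a^+b^-$ of weight zero. Represent a source by $a^-$ and a sink by $a^+$, where $a$ is its arc.

Given a perfect matching of $G-I$, the arcs $a$ whose edge $a^-a^+$ is unused form a flow with active set $I$. Every such flow arises in this way. The weight of the matching is the cost of the flow minus the sum of all arc costs. ∎

**Lemma 4.2.** *If $H$ mimics $G$, then some network with at most $|V(H)|+k$ vertices is equivalent to $\mathcal G^\circ$.*

*Proof.* Let $T^+$ be the set of sinks. Since $I=\emptyset$ is feasible, $H$ has a perfect matching $M_0$.

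Every matching $M$ of $H-T^+$ misses at least $|T^+|$ vertices of that graph. Otherwise, a path of $M\triangle M_0$ would join two sinks. Switching $M_0$ along this path would show that these two sinks form a feasible active set, which is impossible.

By the Tutte–Berge formula [8], the number of vertices missed by a maximum matching equals the maximum, over all vertex sets $A$, of the number of odd components left by deleting $A$, minus $|A|$. Applied to $H-T^+$, this gives a set $B\supseteq T^+$ such that $H-B$ has at least $|B|$ odd components. Because of $M_0$, it has exactly $|B|$.

Consider a perfect matching of $H-I$. Then $I$ consists of $j$ sinks and $j$ sources for some $j$. At least $|B|-j$ odd components avoid $I$. Each of them needs a matching edge to $B\setminus I$, a set of size at most $|B|-j$. So both counts are exact, and we obtain the following structure:

- The sources in $I$ lie in distinct odd components, whose remaining vertices are matched internally.
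- Every other odd component sends exactly one matching edge to $B\setminus I$.
- The even components are matched internally.

Let $\operatorname{pm}$ denote the minimum weight of a perfect matching. Build a network whose vertices are $B$, the odd components, and a new terminal $s^*$ for every terminal $s$. Add the following arcs, omitting those of infinite cost:

- for every edge $bv$ with $b\in B$ and $v$ in an odd component $K$, an arc $b\to K$ of cost $\operatorname{weight}(bv)+\operatorname{pm}(K-v)$;
- for every source $s$ in an odd component $K$, an arc $s^*\to K$ of cost $\operatorname{pm}(K-s)$;
- for every sink $t$, an arc $t\to t^*$ of cost zero.

Give each vertex of $B$ a supply of one and each odd component a demand of one. By the structure above, the minimum cost for the active set $I$ is $\mu_H(I)$ minus the fixed contribution of the even components.

Finally, pass to the residual network of the flow corresponding to $M_0$. This removes all nonterminal supplies and changes all optima by the same constant. ∎

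*Proof of Theorem 1.1.* Carry out the construction with $N+k$ in place of $N$, and take $G$ from Lemma 4.1. By Lemma 4.2 and Theorem 3.5, every graph mimicking $G$ has at least $N$ vertices.

Multiplying all weights by $4^{6R+6}/\varepsilon$ makes them integers with $O(N)$ bits. Every edge of $G$ has a nonterminal end. Adding a sufficiently large integer to all edges at each nonterminal vertex therefore makes the weights nonnegative, and it changes $\mu_G$ only by a constant. Neither operation affects the minimum size of a mimicking graph. ∎

## 5 Conclusion

For weighted perfect matching, a boundary of constant size does not guarantee a replacement of constant size. This separates the weighted problem from unweighted matching and from minimum cuts.

**Future research on the number of terminals.** Bounded networks exist for three terminals [2], while our constant is very large because of Lemma 2.1. What is the smallest number of terminals for which they fail to exist? Our construction also leaves the planar case open.

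**Future research on the weights.** In terms of the largest integer weight $w_{\max}$, our lower bound is $\Omega(\log w_{\max})$. Does every $n$-vertex graph with $k$ terminals have a mimicking network with $g(k)\log(n\,w_{\max})$ vertices, for some function $g$?
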